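# Universality of Systole Configurations in the Thurston Set

Claude

*Autonomous unpublished manuscript*

**Synopsis.** Thurston asked for a combinatorial characterization of the collections of curves that occur as the systoles of a closed hyperbolic surface. We show that recognizing these collections is as hard as solving systems of real polynomial equations, even when the curves fill. Under standard complexity assumptions, no efficiently checkable characterization therefore exists. We also prove, unconditionally, that every finite simplicial complex is a retract of some stratum of the Thurston set.

## 1. Introduction

This section recalls Thurston's problem and the earlier work on it, and then states our results.

### 1.1 Motivation and Background

Let $\mathcal T_g$ be the Teichmüller space of a closed oriented surface $S$ of genus $g\ge2$. For a finite collection $C$ of isotopy classes of simple closed curves, the *stratum* $\mathrm{Sys}(C)\subset\mathcal T_g$ consists of the surfaces whose systoles are exactly $C$. We call $C$ *realizable* if $\mathrm{Sys}(C)\neq\emptyset$. The *Thurston set* $\chi_g$ is the union of the strata for which $C$ fills.

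When Thurston [T] proposed $\chi_g$ as a spine, he named as an obstacle the lack of "a combinatorial characterization of collections of curves which can be the collection of shortest geodesics on a surface". Fortier Bourque recalls this problem in [FB].

Two systoles meet at most once. Anderson–Parlier–Pettet [APP] have shown that a filling set of systoles also needs at least about $\pi g/\log g$ curves, and Mathieu [Ma] has shown that this order is attained. Sanki–Gadgil [SG] have characterized, by linear conditions on edge lengths, the fat graphs that occur as the union of the systoles of some surface with no complementary disc. Their setting excludes filling collections. Recently, An–Chen–Irmer–Schmutz Schaller [ACIS] have listed the realizable filling collections in genus two. To our knowledge, no lower bound on the complexity of the general problem was known.

Our starting point is Dey's thesis [D], which contains joint work with Sanki and with Saha–Sanki. It realizes arbitrary graphs by shortest saddle connections, using standard pieces joined by bands of adjustable length. It also builds Bolza-like surfaces from equilateral triangles, each of which lifts to three systoles in a one-holed torus. We combine these ideas. Our pieces consist of many such tori sharing one systole, and we join them so that they realize an arbitrary system of equations.

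### 1.2 Central questions and the main results

**Question 1** (Thurston). Is there a combinatorial characterization of the realizable collections?

We present $S$ by a triangulation and curves by closed edge paths. The class $\exists\mathbb R$ consists of the problems reducible in polynomial time to the real solvability of a system of integer polynomial equations. It contains NP.

**Theorem 1.1.** *From a system of integer polynomial equations one can compute, in polynomial time, a closed surface $S$ and a filling collection $C$ of simple closed curves such that:*

1. *If the system has a real solution, then $C$ is realizable.*
2. *Otherwise, no hyperbolic metric on $S$ gives all the curves of $C$ the same length.*

**Corollary 1.2.** *It is $\exists\mathbb R$-hard to decide whether a filling collection is the set of systoles of some hyperbolic metric. The same holds for being contained in such a set.*

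This answers Question 1 negatively in the following sense. If realizability always had a certificate checkable in polynomial time, then $\mathrm{NP}=\exists\mathbb R$. If non-realizability always had one, such as an efficiently recognizable forbidden subconfiguration, then $\mathrm{NP}=\mathrm{coNP}$.

**Question 2.** How complicated can a single stratum of $\chi_g$ be?

**Theorem 1.3.** *Let $V\subset\mathbb R^n$ be defined by finitely many equations and strict inequalities between integer polynomials. There exist a filling collection $C$ on a closed surface, a real-analytic map $\pi$ from a neighbourhood of $\mathrm{Sys}(C)$ to $\mathbb R^n$, and a continuous map $\sigma:V\to\mathrm{Sys}(C)$ such that*
$$\pi(\mathrm{Sys}(C))=V,\qquad \pi\circ\sigma=\mathrm{id}_V .$$
*Moreover, $\sigma$ takes analytic arcs to analytic arcs.*

**Corollary 1.4.** *Every finite simplicial complex is homeomorphic to a retract of a stratum of some $\chi_g$. There are also strata of $\chi_g$ that are not $C^1$ submanifolds of $\mathcal T_g$.*

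These results are in the spirit of Mnëv's universality theorem [Mn]. For a Euclidean relative of Corollary 1.2, see the work of Lubiw–Schaefer [LS] on contact graphs of equal discs.

### 1.3 Outline of the paper

Section 2 studies tori with many boundary components, called rings. Rings were used by Schmutz [Sch] and Fortier Bourque–Rafi [FR] to construct local maxima of the systole. Section 3 obtains arithmetic from addition and one nonlinear relation on a small range, a strategy also used by Miltzow–Schmiermann [MS].

Section 4 joins the rings and compares the result with a metric graph, as is done in [SG]. Section 5 closes the surface so that the systoles fill, adapting the gluing by reflections of [FB] and [IM]. Section 6 proves the main results.

## 2. Rings

In this section we construct two kinds of pieces. One imposes a linear equation and the other a nonlinear equation.

### 2.1 Traces in a ring

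**Definition.** Take an oriented circle $\gamma$ through the points $P_1,\dots,P_n,Q_1,\dots,Q_n$, in this order. Add *rungs* $e_i$ leaving $P_i$ on the left and reaching $Q_i$ from the right. This ribbon graph, and also its thickening, is called a *ring*.

Choose a base point between $Q_n$ and $P_1$. Let $G$ be the class of $\gamma$. Let $B_i$ run forward to $P_i$, along $e_i$, and forward from $Q_i$. These elements freely generate the fundamental group. Extend the indices by $B_{i+n}=GB_iG^{-1}$, and consider the simple closed curves
$$\beta_i=B_i,\qquad \beta_i'=B_iG^{-1},\qquad \delta_i=B_i^{-1}B_{i+1}.$$
The $\delta_i$ are the boundary components. The $\beta_i$ can be drawn disjointly, each crossing $\gamma$ once, in order and in the same direction. Each triple $\gamma,\beta_i,\beta_i'$ lies in a one-holed torus.

Write
$$D(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad W(h)=\begin{pmatrix}\cosh\frac h2&\sinh\frac h2\\ \sinh\frac h2&\cosh\frac h2\end{pmatrix}.$$
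Given $\Lambda>0$, define $h,a,b>0$ and $B(s)$ by
$$a=\cosh\frac h2=\frac{\cosh(\Lambda/2)}{\cosh(\Lambda/4)},\qquad b=\sinh\frac h2,\qquad B(s)=D(s)W(h)D(\tfrac\Lambda2-s).$$
Then $h>\Lambda/2$, and
$$-\operatorname{tr}\big(B(s)^{-1}B(s')\big)=2b^2\cosh(s-s')-2a^2.\tag{2.1}$$

The *span* of a closed geodesic of length $\ell$ is the number $x>0$ with $\cosh(\ell/2)=b^2\cosh x-a^2$. Let $\omega=\omega(\Lambda)$ be the span for $\ell=\Lambda$. With $c=\cosh(\Lambda/4)$, we have
$$\cosh\omega=1+\frac{2}{(1-c^{-2})(4-c^{-2})}.$$
Thus $\omega$ decreases to $\operatorname{arccosh}(3/2)=0.962\ldots$ as $\Lambda\to\infty$. The *value* of a closed geodesic is its span divided by $\omega$. It exceeds $1$ exactly when the geodesic is longer than $\Lambda$.

**Lemma 2.1.** *Suppose that $\gamma$ and all the $\beta_i,\beta_i'$ have length $\Lambda$ in a hyperbolic structure on a ring. Up to conjugacy, $G=D(\Lambda)$ and $B_i=B(s_i)$, where $s_i$ is increasing and $s_{i+n}=s_i+\Lambda$. The span of $\delta_i$ is $s_{i+1}-s_i$.*

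*Proof.* Normalize $G=D(\Lambda)$ and choose lifts $B_i$ of positive trace. Their axes cross the axis of $G$ in the same direction, so we may assume that all their off-diagonal entries are positive. The diagonal entries are then positive too.

The equations $\operatorname{tr}B_i=\operatorname{tr}B_iG^{-1}=2\cosh(\Lambda/2)$ force the diagonal entries to be $ae^{\pm\Lambda/4}$. The off-diagonal entries therefore have product $b^2$, and $B_i=B(s_i)$ for some $s_i$. The order of the axes shows that $s_i$ increases. The last assertion follows from (2.1). ∎

For an integer $k\geq1$, let $L$ be the unique solution of $L=k\,\omega(L)$. We fix one sufficiently large $k$ for the whole paper. Terms $O(1)$ and $o(1)$ refer to $k\to\infty$ and are uniform in all other data. Unless stated otherwise, $\Lambda=L$. In particular, $h=L/2+O(1)$.

### 2.2 Adders and probes

**Definition.** Let $1\le j\le3$ and $3\le\mu\le9$ be integers.

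- An *adder* with $j$ *ports* and *total* $\mu$ is a ring with $k-\mu+j$ rungs. Its ports are the first $j$ of $\delta_1,\delta_{\lfloor k/6\rfloor},\delta_{\lfloor k/3\rfloor}$. Its *selected curves* are $\gamma$, all $\beta_i,\beta_i'$, and the other $k-\mu$ boundary curves.
- A *probe* is a ring with $k$ rungs, numbered $e_{-2},\dots,e_{k-3}$. Its four *sockets* are the curves $B_0^{-1}B_i$ for $i=-2,-1,1,2$. Its *selected curves* are $\gamma$, the $\beta_i,\beta_i'$ with $i\ne0$, and the $\delta_i$ with $i\neq-1,0$.

Each port or socket is an embedded cycle made of two rungs and two arcs of $\gamma$.

**Lemma 2.2.** *If the selected curves of an adder have a common length $\Lambda$, then the values of its ports sum to $\mu+\kappa$, where*
$$\kappa=\Lambda/\omega(\Lambda)-k.$$
*If the selected curves of a probe have length $L$, then the values $y_i$ of its sockets satisfy*
$$\cosh\omega y_2-\cosh\omega y_{-2}=2\cosh\omega\,\big(\cosh\omega y_1-\cosh\omega y_{-1}\big).\tag{2.2}$$

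*Proof.* By Lemma 2.1, the spans of the boundary curves of the adder sum to $\Lambda$. This is the first assertion.

For a probe, apply Lemma 2.1 to the ring obtained by deleting $e_0$. Of its $k-1$ boundary curves, $k-2$ have span $\omega$, so the last has span $2\omega$. We may thus assume $B_i=B(i\omega)$ for the rungs $i\neq0$. Write $B_0=MD(L/2)$ with $M=\left(\begin{smallmatrix}p&q\\q'&p'\end{smallmatrix}\right)$ and $\operatorname{tr}B_0>0$. Then
$$-\operatorname{tr}\big(B_0^{-1}B(s)\big)=b\,(q'e^{s}+qe^{-s})-a\,(p+p').\tag{2.3}$$

The traces of the sockets are negative. Indeed, their signs are constant on the connected Teichmüller space of the ring, and they are negative for the structure built in Lemma 2.3 below. Hence (2.3) equals $2b^2\cosh\omega y_i-2a^2$ at $s=i\omega$. The odd part of (2.3) is a multiple of $\sinh s$, which gives (2.2). ∎

A *strip* is the region between two ultraparallel lines in $\mathbb H$. Their common perpendicular is its *core*, and the length of the core is its *width*. A *hub* is a complete hyperbolic annulus with closed geodesic $\gamma$ of length $L$, from which finitely many disjoint half-planes missing $\gamma$ have been removed.

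**Lemma 2.3.** *There is an absolute constant $\varepsilon\in(0,1)$ with the following property. Prescribe either port values in $(1,5]$ with sum $\mu$, or socket values within $\varepsilon$ of $(4,2,2,4)$ that satisfy (2.2). Then the adder or probe has a complete hyperbolic structure with these values, in which the selected curves have length $L$ and all other closed geodesics are longer.*

*Proof.* *Step 1: Assembling a ring.* Suppose that $B_i=D(s_i)W(h_i)D(-s_i')$ with $h_i>6$, and that both $s_i$ and $s_i'$ increase in steps of at least $1/4$. In the annulus, erect perpendiculars to $\gamma$ of length $3$, with *feet* at the points $s_i$ on the left and $s_i'$ on the right. Remove the half-planes beyond them. These are disjoint, since each projects to an interval of $\gamma$ of length $2\log\coth(3/2)<1/5$. Join the two lines of index $i$ by a strip of width $h_i-6$ whose core continues the perpendiculars. This gives a ring with holonomy $G=D(L)$ and $B_i$.

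For an adder, take $B_i=B(s_i)$, where the differences $s_{i+1}-s_i$ are the prescribed spans.

For a probe, take $B_i=B(i\omega)$ for $i\ne0$. Setting (2.3) equal to $2b^2\cosh\omega y_i-2a^2$ at $s=i\omega$ gives four linear equations for $q,q',p+p'$. By (2.2), they have a unique solution. As $k\to\infty$ and $\varepsilon\to0$, we have $a/b\to1$ and
$$(\cosh\omega,\cosh2\omega,\cosh4\omega)\to(\tfrac32,\tfrac72,\tfrac{47}2).$$
So $q/b,\,q'/b\to10$ and $(p+p')/b\to25$. The conditions $pp'=1+qq'$ and $p>p'$ now determine $M$, analytically in the values, and
$$M/b\longrightarrow\begin{pmatrix}20&10\\10&5\end{pmatrix}.$$
Hence $M=D(\theta)W(h_0)D(\theta')$, where $\theta,\theta'\to\log2$ and $h_0-h\to2\log10$. Since $\omega-\log2>0.26$, the feet are far enough apart.

*Step 2: Short geodesics.* The orthogonal projections onto $\gamma$ and onto the cores do not increase length. So a closed geodesic making $j$ strip crossings has length at least $jL/2-O(j)$ plus the lengths of the arcs of $\gamma$ that it follows between feet. If its length is at most $L$, then $j\le2$. If $j=0$, it is $\gamma$.

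Suppose $j=1$. For an ordinary rung the trace is $2a\cosh(u/2)$ with $u\in L/2+L\mathbb Z$, and only $\beta_i,\beta_i'$ qualify. For the rung $e_0$ of a probe the trace is $pe^{u/2}+p'e^{-u/2}$. This is too large, since $p,p'>4a$.

Suppose $j=2$. If both strips are crossed in the same direction, the geodesic consists of two arcs from $\gamma$ to $\gamma$, each homotopic to a rung. Its length is then at least $2h>L$. Otherwise, both arcs of $\gamma$ that it follows have length $O(1)$, so it is $B_i^{-1}B_{i'}$ with $0<|i-i'|=O(1)$. For ordinary rungs, (2.1) leaves only the selected $\delta_i$. If one rung is $e_0$ in a probe, we use (2.3) with $|s|\ge\omega$. It is at least $4b^2$, whereas $2\cosh(L/2)=(1+o(1))b^2$. ∎

## 3. Networks of equations

In this section we express polynomial systems by the two equations of Lemma 2.2.

**Definition.** A *network* consists of variables $y_1,\dots,y_N$ and equations of two kinds.

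- A *linear equation* says that the sum of one, two or three distinct variables is an integer $\mu\in[3,9]$. Each variable occurs in at least one and at most three of these.
- A *probe equation* is (2.2) for four distinct variables. Each variable occurs in at most one of these.

A *host* is a probe equation, or a variable that occurs in no probe equation. For each occurrence of a variable in a linear equation, join that equation to the host of the variable. We require the resulting *incidence graph* to be connected and of girth at least $14$.

A solution is *admissible* if all $y_i\in(1,5]$ and the variables of each probe equation are within $\varepsilon$ of $(4,2,2,4)$.

It is easier to work with unknowns $d$, called *signals*, that may be reused freely in constraints of the following forms:

- **(A)** a sum of at most three terms $\pm d$ is zero;
- **(B)** $d=1$;
- **(C)** $(y_{-2},y_{-1},y_1,y_2)=(4+d_1,2+d_2,2+d_3,4+d_4)$ satisfies (2.2);
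- **(D)** $d>0$.

A *signal system* always includes a signal $o$ with the two constraints $o=0$ and $o+o=0$. Every signal must be linked to $o$ through constraints.

**Lemma 3.1.** *A signal system can be converted in polynomial time into a network such that:*

1. *A solution with all signals in $[-1,1]$, and those used in (C) in $[-\varepsilon,\varepsilon]$, gives an admissible solution by an affine map.*
2. *If real numbers $y_i$ satisfy the linear equations with every total increased by the same $\kappa$, then $\kappa=0$. If they also satisfy the probe equations, they come by the same affine map from a solution of (A)–(C). This solution satisfies (D) if all $y_i>1$.*

*Proof.* Replace each signal $d$ by a chain of variables. Each has a base value, and the deviations from the base values are to be $d,-d,d,\dots$. To enforce this, require two consecutive members to sum to the sum of their base values.

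Give each occurrence of $\pm d$ its own member of the right parity, with these members at least eight steps apart. The base value is $2$ or $4$ for an occurrence in (C), as prescribed there. It is $1$ for an occurrence in (D), and $3$ for all other members. Then (A) and (B) become linear equations, (C) becomes a probe equation, and (D) reads $y>1$.

Every cycle of the incidence graph runs along a chain between two occurrences, so the girth condition holds. Assertion (1) is clear.

If the totals are increased by $\kappa$, the deviations along a chain are $d,\kappa-d,d,\dots$. The two constraints on $o$ become $o=\kappa$ and $2o=\kappa$. Hence $\kappa=0$, and (2) follows. ∎

We say that a signal $d$ *carries* the number
$$v=\psi(d)=\frac{\cosh(\omega(2+d))-\cosh2\omega}{\cosh\omega}.$$
The function $\psi$ is analytically invertible near $0$, vanishes at $0$, and is positive for $d>0$.

**Lemma 3.2.** *Each of the relations $v_3=v_1+v_2$, $v_3=v_1-v_2$ and $v_3=v_1v_2$ between carried numbers is implied by a fixed set of constraints (A), (C) with auxiliary signals. For $v_1,v_2$ near $0$, these constraints have a solution that depends analytically on $(v_1,v_2)$ and vanishes at the origin.*

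*Proof.* Put $\Phi(v)=v^2+2uv$, where $u=\cosh2\omega/\cosh\omega$. Let $d,d',d''$ carry $v,v',v''$. Use (A) to form the signal $2d$, and impose (C) on $(o,d'',d',2d)$. Since $\cosh 2x=2\cosh^2x-1$, this constraint is exactly
$$\Phi(v)=v'-v''.$$
The function $\Phi$ is analytically invertible near $0$. So, with an auxiliary $v$, the two constraints $\Phi(v)=v_3-v_1$ and $\Phi(v)=v_2-0$ express $v_3=v_1+v_2$. This gives sums, differences and halves. We can also evaluate $\Phi$, and
$$2v_1v_2=\Phi(v_1+v_2)-\Phi(v_1)-\Phi(v_2).\qquad∎$$

Sections 4 and 5 prove the following proposition.

**Proposition 3.3.** *From a network one can compute, in polynomial time, a closed surface $S$, a filling collection $C$ of simple closed curves, and curves $\eta_1,\dots,\eta_N\notin C$ such that:*

1. *Each admissible solution $y$ gives a surface $X(y)\in\mathrm{Sys}(C)$ of systole $L$ in which $\eta_i$ has value $y_i$. The map $y\mapsto X(y)$ is continuous, and analytic along analytic arcs.*
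2. *If the curves of $C$ have a common length $\Lambda$ in a hyperbolic metric, the values of the $\eta_i$ satisfy the linear equations with every total increased by $\kappa=\Lambda/\omega(\Lambda)-k$. If $\kappa=0$, then $\Lambda=L$ and the probe equations hold.*

## 4. Splicing the rings

In this section we join the pieces of a network without creating short geodesics.

### 4.1 The ribbon graph

Take an adder for each linear equation and a probe for each probe equation. For every remaining host take a circle, regarded as its own socket. Thus each variable has a socket, and each of its occurrences in a linear equation has a port.

Identify each port with the corresponding socket. Do this so that the two arcs of $\gamma$ in the port become short segments inside the two rungs of the socket. For a circle, its two halves serve as the rungs $e_0,e_1$. Number the at most twelve ports attached to a host by $\nu=1,2,\dots$. Their segments are placed disjointly in this order, starting from the $P$-end on $e_0$ and from the $Q$-end on the other rungs.

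Each vertex comes from just one ring and keeps its cyclic order. We obtain a connected ribbon graph $\Gamma$ that contains every ring as a ribbon subgraph. Let $Y$ be its thickening.

### 4.2 The hyperbolic structure

Fix an admissible solution. Give the rings the structures of Lemma 2.3. Realize each circle as an annulus whose closed geodesic has the prescribed value. A port and its socket then have the same length $\ell=L+O(1)$.

Consider a geodesic crossing a strip. At distance at least $r$ from both ends, it is within $O(e^{-r})$ of the core in position and direction. So, except within $O(1)$ of the ends, the lines orthogonal to the geodesic stay in the strip and separate its ends.

A port spends length $L/2+O(1)$ in each of its two strips, and hence length $O(1)$ in the hub. For a suitable absolute constant $w$, two antipodal segments of length $w$ on the port therefore contain its two passages through the hub and end at points where such orthogonal lines exist. Call these segments *windows*. Cut the adder along the four lines orthogonal to the port at the ends of the windows, and discard the two long strips between them.

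On the socket, take two antipodal segments of length $w$, the first at distance $\nu L/26+O(1)$ from the $P$-end of $e_0$. Remove the two strips that have these segments as cores. Now glue the four lines of the adder to the four lines of the host, respecting orientations, so that the windows replace the removed segments.

Each removed strip is replaced by a passage with the same holonomy. So we obtain a complete hyperbolic structure on the interior of $Y$, made of hubs and strips, in which *every ring keeps its holonomy*. We measure all positions on a port or socket from its crossing with the middle line of one of its strips. The construction then depends analytically on the values.

### 4.3 A metric graph

Shrink the windows to points and slide the feet by $O(1)$ along their circles. This turns $\Gamma$ into a homotopy equivalent metric graph $\mathcal G$ that does not depend on the solution. It has two kinds of parts.

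- Each host gives a *bundle*. This consists of two poles joined by edges of length $L/2$, namely $e_{-2},\dots,e_2$ for a probe and $e_0,e_1$ for a circle.
- Each ring gives a *body*. This is a circle of length $L$ together with the rungs that lie in no port or socket. Each such rung has length $L/2$ and joins antipodal points.

Bodies are attached to bundles at pairs of points that are antipodal in the body. The body of a probe is attached at the poles. An adder is attached once for each port, at the points $0$, $L/6$, $L/3$ of its circle and their antipodes. The pair for the port numbered $\nu$ lies on $e_0$ at distance $\nu L/26$ from one pole, and on the other edge of the socket at the same distance from the other pole.

The strips of $Y$ correspond to edges of $\mathcal G$ with lengths in $[L/26,L/2]$, and their widths agree with these lengths up to $O(1)$. Project each hub to its circle and each strip to its core. These projections do not increase length, and on a common boundary line they agree up to $O(1)$. A geodesic of length at most $L$ crosses only $O(1)$ strips. We conclude:

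> **(P)** A geodesic arc or closed geodesic of length $\ell\le L$ projects to a path in the graph, in the corresponding homotopy class, of length at most $\ell+O(1)$.

**Lemma 4.1.** *Every nontrivial cyclically reduced closed path in $\mathcal G$ has length at least $L$. If its length is less than $27L/26$, it is carried by one ring. Consequently, the closed geodesics of $Y$ of length at most $L$ are exactly the selected curves.*

*Proof.* The first two assertions are clear for a path in one body or one bundle. Any other path splits into maximal arcs that lie alternately in bodies and bundles. Every arc has length at least $L/26$, and an arc in a body has length at least $L/6$. Call an arc *turning* if both its ends belong to the same attaching pair. A turning arc has length at least $L/2$, and at least $L$ if its ends coincide.

The path determines a closed walk in the incidence graph, to which we add a leaf for the body of each probe.

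**Case 1:** *The image of the walk contains a cycle.* Then the path visits at least seven bodies, so its length is at least $7L/6$.

**Case 2:** *The image is a tree.* Two of its leaves give two turning arcs, so the length is at least $L$. If the length is less than $27L/26$, there are no other arcs. The arc in the bundle then joins the two points of a pair and is shorter than $L/2+L/26$. If the pair consists of the poles, the path lies in the probe. Otherwise this arc is one half of the socket, because any other route has length at least $L/2+2L/26$. The path then lies in the adder.

The last assertion follows from (P) and Lemma 2.3. ∎

## 5. Construction of surfaces in the Thurston set

In this section we first enlarge $Y$ to a block that is filled by its systoles. We then glue copies of the block into a closed surface. Boundary components are called *faces*.

### 5.1 The block

Mark the three points that divide the core of each strip of $Y$ into quarters. At each marked point draw the geodesic orthogonal to the core. Remove the two half-planes that lie beyond distance $L/6$ along it and are bounded by lines orthogonal to it. Glue their boundary lines by the translation along this geodesic. This creates a closed geodesic of length $L/3$, called a *loop*.

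Let $Y_1$ be the convex core of the result. Its graph is $\mathcal G$ with a circle of length $L/3$ added at each marked point. The holonomy of $Y$ is unchanged.

Colour the loops so that distinct loops within distance $2L$ in $\mathcal G$ have different colours. A greedy colouring uses a number $K$ of colours that is bounded in terms of $k$. Orient the loops, and map $\pi_1(Y_1)$ onto $(\mathbb Z/3)^K$ by killing $\pi_1(Y)$ and sending each loop of colour $c$ to the basis vector $\mathbf e_c$. The *block* $Z$ is the corresponding cover.

The graph of $Z$ consists of copies of $\mathcal G$ indexed by $(\mathbb Z/3)^K$, joined by *loop edges* of length $L/3$. Property (P) still holds, where the piece around each marked point bounded by four lines at distance $3$ is projected to a vertex. A face projects within $O(1)$ of its boundary cycle in the graph.

**Lemma 5.1.** *The block has the following properties.*

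1. *Its closed geodesics of length at most $L$ are the copies of the selected curves and the lifts of the loops. They all have length $L$.*
2. *These curves cut $Z$ into discs and annuli adjacent to the faces.*
3. *Every essential arc from a face to itself is longer than $L/2$.*
4. *The faces can be matched in pairs, independently of the solution, so that each pair $F,F'$ has a common perpendicular of length $\rho_F=(4+o(1))e^{-L/6}$. Every arc from $F$ to $F'$ not homotopic to it is longer than $L/4$.*

*Proof.* (1) By (P), such a geodesic gives a reduced closed path with at most three loop edges. If it has none, apply Lemma 4.1. Otherwise the vectors $\pm\mathbf e_c$ of these edges sum to zero, so they are either two opposite vectors or three equal ones. The paths between the loop edges are shorter than $L$. Hence all the edges lie over the same loop, and the paths between them are trivial by Lemma 4.1. The only reduced possibility is the lift of that loop.

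(2) Cut $Y_1$ along the loops and the curves $\gamma$. Each piece is planar and contains one face. A *strip face* lies in a pair of pants between two consecutive loops of a strip. A *hub face* lies in a piece bounded by one side of some $\gamma$ and by the nearest loop on each strip attached to that side.

We claim that arcs of selected curves connect all the boundary components of a piece other than its face. For a pair of pants this holds because some selected $\beta_i$ runs through every strip. In a hub piece, $\beta_i$ joins $\gamma$ to the loop on $e_i$, except for the rung $e_0$ of a probe. The loop on $e_0$ is joined to the loop on another rung by a selected curve of an attached adder.

As the piece is planar, the complement of this connected system consists of discs and one annulus along the face. This property lifts to $Z$.

(3) A face of $Y_1$ runs along $r\ge2$ loops, all of different colours. Between them it follows segments in $\mathcal G$ of length at most $L/4+O(1)$. A lift $F$ repeats this pattern three times.

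Up to the signs of the coordinates, the sum of $jr+i$ consecutive steps, with $0\le i<r$, has $i$ coordinates equal to $j+1$ and $r-i$ equal to $j$. This has two consequences:

- $F$ meets each copy of $\mathcal G$ in at most one segment.
- Two copies met by $F$ differ by $\pm\mathbf e_c$ only if an edge of $F$ of colour $c$ joins them.

An arc from $F$ to itself of length at most $L/2$ gives a reduced path of length at most $L/2+O(1)$. After we delete its initial and final parts along $F$, it has at most one loop edge.

If it has none, it forms with part of a segment of $F$ a closed path shorter than $L$, which is trivial. If it has one, then the two copies are joined by an edge of $F$ of the same colour. The two underlying loops are within distance $L$, so the two edges coincide. The preceding argument then applies on each side of this edge. In both cases the arc is inessential.

(4) We first match the faces of $Y_1$. In each ring choose a rung that lies in no port or socket, and match its two strip faces with the two adjacent hub faces. On every other strip, match the two strip faces with each other. Matched faces share exactly one loop, and no other colour.

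The edges over these shared loops define a $3$-regular bipartite graph on the faces of $Z$. By König's theorem it has a perfect matching. Let $F,F'$ be matched across the loop edge $E$.

Lift $E$ to the imaginary axis, so that the cores at its two ends lie on the lines with endpoints $\pm1$ and $\pm e^{L/3}$. Both faces follow these cores for a distance of at least $L/200$. So one of them has endpoints $1+o(1)$ and $(1+o(1))e^{L/3}$, and the other has endpoints of the same form with opposite signs. The cross-ratio gives $\sinh^2(\rho_F/2)=(4+o(1))e^{-L/3}$.

Since $F$ and $F'$ share only one colour, the two consequences in (3) show that the only copies of $\mathcal G$ met by both are those at the ends of $E$. An arc from $F$ to $F'$ of length at most $L/4$ gives, after trimming as above, a path inside one of these copies. Close it up along the two segments through the end of $E$. The resulting closed path has length at most $3L/4+O(1)$, so it is trivial. Hence the arc is homotopic to the perpendicular across $E$. ∎

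### 5.2 The closed surface

By Lemma 5.1(4), there is an integer $m$, depending only on $k$, such that
$$0.9L<2m\rho_F<0.95L$$
for every matched pair. Colour the matched pairs with a bounded number of colours, so that distinct pairs of the same colour are more than $2L$ apart in the graph. By (P), they are more than $L$ apart in $Z$. Label the two faces of each pair of colour $c$ by $\tau_c$ and $\tau_c'$. Let $\Delta$ be the free product, over all colours, of the dihedral groups
$$\langle\tau_c,\tau_c'\mid\tau_c^2,\ \tau_c'^2,\ (\tau_c\tau_c')^m\rangle.$$

The lengths of the faces are bounded in terms of $k$. By the collar lemma, there is therefore a constant $n_0\ge2m$ such that every essential arc in $Z$ is longer than $L/n_0$. Since $\Delta$ is residually finite, it has a finite quotient $H$ in which no nontrivial element of word length at most $n_0$ dies. We choose $H$ so that the parity of word length is also defined on it.

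Take a copy $Z_z$ of the block for each $z\in H$, oriented according to the parity of $z$. Glue each face of $Z_z$ with label $\tau$ to the same face of $Z_{z\tau}$ by the identity. This gives a connected closed oriented surface $S$. We call the glued faces *cuffs*.

The perpendiculars of Lemma 5.1(4) join up, $2m$ at a time, into simple closed geodesics of length $2m\rho_F$, called *bridges*. Each cuff is crossed exactly once by the union of the bridges. For each bridge choose one cuff that it crosses, and twist along this cuff by the distance $t>0$ given by
$$\cosh(m\rho_F)\cosh(t/2)=\cosh(L/2).$$
Every bridge now has length $L$, and $t\le0.1L+O(1)$. Let $X(y)$ be the resulting surface. Let $C$ consist of the bridges and, in every block, the curves of Lemma 5.1(1).

**Lemma 5.2.** *The systoles of $X(y)$ are exactly the curves of $C$.*

*Proof.* Let $\alpha$ be a closed geodesic of length at most $L$. By Lemma 5.1(1), we may assume that it crosses a cuff. The labels of the cuffs that it crosses form a cyclic word of length at most $n_0$. This word is trivial in $H$, and hence in $\Delta$.

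An arc of $\alpha$ between two equal letters is longer than $L/2$, by Lemma 5.1(3) and the colouring. An arc between $\tau_c$ and $\tau_c'$ is longer than $0.9L/(2m)$. Split the word into maximal syllables of one colour.

**Case 1:** *There are at least two syllables.* By the normal form theorem for free products, at least two of them are trivial in their dihedral groups. A trivial syllable either has two equal consecutive letters or alternates for at least $2m$ letters. In both cases the arcs between its letters have total length greater than $L/2$. So $\alpha$ is longer than $L$, a contradiction.

**Case 2:** *There is one syllable.* The word has even length, so it has an even number of pairs of equal consecutive letters. Two such pairs would make $\alpha$ too long. Hence the word is a power of $(\tau_c\tau_c')^m$, and the length bound forces the first power.

All $2m$ arcs then join the faces of one matched pair $F,F'$, and each has length at most $0.1L+\rho_F$. By Lemma 5.1(4), each is homotopic to the perpendicular. So $\alpha$ can differ from a bridge only by winding around cuffs.

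In $\mathbb H$, a point of $F$ at distance $u$ from the foot of the perpendicular is at distance $\operatorname{arcsinh}(\sinh\rho_F\cosh u)$ from $F'$. The endpoints of each arc are therefore within $0.1L+L/6+O(1)<0.27L$ of the corresponding feet. Thus, along a lifted cuff, the feet belonging to two consecutive arcs of $\alpha$ are less than $0.54L$ apart. For the bridge they are at most $0.1L+O(1)$ apart. These two signed offsets differ by a multiple of the length of the cuff, which exceeds $L$. So they are equal, and $\alpha$ is the bridge. ∎

*Proof of Proposition 3.3.* The pair $(S,C)$ is defined by the gluing pattern alone, whether or not the network has a solution. The numbers $k$ and $m$, the numbers of colours and the order of $H$ are bounded by constants. The colourings and the matching are found in polynomial time, and hence so is $(S,C)$.

The proof of Lemma 5.1(2) also uses only the gluing pattern. It shows that an essential simple curve disjoint from $C$ is isotopic to a cuff. Every cuff crosses a bridge once, so $C$ fills.

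Let $\eta_i$ be the socket of $y_i$ in one fixed copy of $Y$. It is a reduced cycle of $\Gamma$ different from the selected cycles, and it is not peripheral in its block. Hence $\eta_i\notin C$.

Assertion (1) follows from Lemma 5.2, since all cuts and twists depend analytically on the values. Assertion (2) is Lemma 2.2, applied to the rings in the fixed copy of $Y$, which are incompressible subsurfaces of $S$. ∎

## 6. Proofs of the main results

In this section we apply Proposition 3.3 to suitable signal systems.

Given an integer polynomial $f(\xi_1,\dots,\xi_n)$, put
$$\tilde f(v_0,\dots,v_n)=v_0^{1+\deg f}\,f(v_1/v_0,\dots,v_n/v_0).$$
This integer polynomial has no constant term. By Lemma 3.2, we can compute a signal carrying it from signals $d_0,\dots,d_n$ that carry $v_0,\dots,v_n$. We also compute each $v_i+v_i$, so that every $d_i$ is linked to $o$.

### 6.1 Hardness of realizability

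*Proof of Theorem 1.1.* Abrahamsen–Adamaszek–Miltzow [AAM] have shown that it is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $\xi=1$, $\xi+\xi'=\xi''$ and $\xi\xi'=1$ has a solution with all variables in $[1/2,2]$. We may therefore start from such a system. Express each range condition by $(2\xi-1)(2-\xi)=\zeta^2$, with a new variable $\zeta$. This gives equations $f=0$ of finitely many shapes, all of whose common real solutions lie in $[-2,2]^n$.

For each $f$, compute a signal carrying $\tilde f$ and require it to vanish. Impose $d_0=2^{-J}$ by one constraint (B) and $J$ constraints (A). Since there are finitely many shapes, a constant $J$ can be chosen so that all the signals used in (C) lie in $[-\varepsilon,\varepsilon]$, and all others in $[-1,1]$, when the computations of Lemma 3.2 start from numbers $|v_i|\le2v_0$. Apply Lemma 3.1 and Proposition 3.3 to obtain $(S,C)$.

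If $\xi$ is a solution, then $v_i=v_0\xi_i$ gives an admissible solution of the network. So $C$ is realizable.

Conversely, suppose that some metric gives the curves of $C$ a common length. By Proposition 3.3(2) and Lemma 3.1(2), the signal system has a solution. Here $v_0=\psi(2^{-J})>0$, so $\xi_i=v_i/v_0$ solves the original system. ∎

Corollary 1.2 follows, because systoles all have the same length.

### 6.2 Topology of the strata

*Proof of Theorem 1.3.* Impose $d_0>0$. For each condition $f=0$ or $f>0$ defining $V$, compute a signal carrying $\tilde f$ and require it to be zero or positive, respectively. Let $(S,C)$ be given by Lemma 3.1 and Proposition 3.3.

The values of the curves $\eta_i$, taken with respect to $L$, are analytic functions on Teichmüller space. Reading $d_i$ from the first member of its chain, we obtain analytic functions $v_0,\dots,v_n$. On the open set $v_0>0$ define
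$$\pi=(v_1/v_0,\dots,v_n/v_0).$$

Let $X\in\mathrm{Sys}(C)$. By Proposition 3.3(2) and Lemma 3.1(2), its systole is $L$ and the values solve the network. All the values exceed $1$, because $\eta_i\notin C$. Hence the constraints (D) hold as well. So $v_0>0$ and $\pi(X)\in V$.

Conversely, for $\xi\in V$ put
$$(v_0,\dots,v_n)=\frac{\epsilon_0}{1+|\xi|^2}\,(1,\xi_1,\dots,\xi_n).$$
This vector has norm at most $\epsilon_0$. If $\epsilon_0>0$ is small enough, Lemmas 3.2 and 3.1 extend it to an admissible solution $y(\xi)$ that depends analytically on $\xi$. Then $\sigma(\xi)=X(y(\xi))$ has the required properties. ∎

*Proof of Corollary 1.4.* Embed a finite complex $A$ in an open ball $\{|\xi|<R\}\subset\mathbb R^n$ with $R$ an integer. Let $U$ be an open neighbourhood that retracts onto $A$. By the Weierstrass approximation theorem, some integer polynomial $f$ is positive on $A$ and negative on the part of the closed ball outside $U$. The set $V=\{f>0,\ |\xi|^2<R^2\}$ satisfies $A\subset V\subset U$, so it retracts onto $A$. By Theorem 1.3, $\sigma(A)$ is a retract of $\mathrm{Sys}(C)$.

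Finally, take $V=\{\xi_1\xi_2=0\}\subset\mathbb R^2$. The analytic arcs $\sigma(t,0)$ and $\sigma(0,t)$ lie in $\mathrm{Sys}(C)$, and $d\pi$ sends their tangent vectors at $t=0$ to a basis of $\mathbb R^2$. If $\mathrm{Sys}(C)$ were a $C^1$ submanifold near $\sigma(0)$, the restriction of $\pi$ would be a submersion there. Its image $V$ would then have an interior point, which is false. ∎

**Note.** The genus of $S$ is linear in the size of the network, but the constant is very large, so the results say nothing about small genera. We have not addressed whether realizability belongs to $\exists\mathbb R$.
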